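\documentclass[paper=a4]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate,1]{label=(\roman*)}
\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ex}[equation]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Mbar}{\overline{\mathfrak{M}}}
\newcommand{\Mpt}{\underline{\overline{\mathcal{M}}_{0,k}(A)}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\eps}{\varepsilon}

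\title{Torus Actions on Compactified Moduli Spaces of Super Stable Maps of Genus Zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a convex projective target we construct smooth \(\C^*\)-actions on the whole compactified moduli space of super stable maps of genus zero.
They fix exactly the reduced space, preserve the tree type and are continuous in the Gromov topology.
This settles a question of Keßler, Sheshmani and Yau, whose actions on the individual strata turn out not to combine continuously.
The result is optimal in two respects.
For a certain cubic surface no continuous torus action exists.
For convex targets no holomorphic one exists once the odd dimension is at least three, because the moduli space is then not projected.
In particular, the compactified moduli space of genus zero supercurves with \(k\) Neveu--Schwarz punctures is split if and only if \(k\leq4\).
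\end{abstract}

\section{Introduction}

In~\cite{KSY19,KSY20} Keßler, Sheshmani and Yau introduced super \(J\)-holomorphic curves and super stable maps of genus zero.
In~\cite{KSY23a} they equipped the moduli spaces of maps with fixed tree type and Kähler target with torus actions.
They also stated the expectation that these actions combine to a continuous action on the compactified moduli space.
An action on the compactification is one of the assumptions that motivate the super Gromov--Witten invariants of~\cite{KSY23b}.
In this article we decide the question.
The actions of~\cite{KSY23a} do not combine continuously, see Example~\ref{ex:old}, but for convex targets other actions do.

Let \(N\) be a connected smooth projective variety and \(A\in H_2(N,\mathbb{Z})\).
Recall that \(N\) is convex if \(H^1(\PP^1,\phi^*TN)=0\) for all \(\phi\colon\PP^1\to N\).
Homogeneous varieties are examples.
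The compactified moduli space of~\cite{KSY20} is a functor \(\Mpt\) that assigns to a superpoint \(B=\R^{0|s}\) the super stable maps over \(B\) of all tree types, with the Gromov topology.
It is a subfunctor of the points of the superstack \(\Mbar_{0,k}(A)\) of stable supermaps of genus zero with \(k\) Neveu--Schwarz punctures, see~\cite{FKP20,BHR25}.
For convex \(N\) this superstack is a complex superorbifold of odd dimension
\[
 r=c_1(A)+k-2,\qquad c_1(A)=\langle c_1(TN),A\rangle .
\]

As in~\cite{KSY23a}, a \emph{torus action} on a superorbifold is an action of \(\C^*\) that fixes the reduced space pointwise and multiplies its normal bundle by \(t\in\C^*\).
Correspondingly, a torus action on \(\Mpt\) is an action on \(B\)-points, natural in \(B\), that fixes the \(B\)-points of the reduced space and multiplies the odd coordinates of \(\R^{0|1}\)-points by \(t\).
The first main result is:

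\begin{thm}\label{thm:existence}
Let \(N\) be convex.
For all \(k\geq0\) and all \(A\), the superorbifold \(\Mbar_{0,k}(A)\) carries a smooth torus action that preserves every stratum of fixed tree type.
It restricts to a continuous torus action on \(\Mpt\) whose fixed points are exactly the points of the reduced space.
Furthermore:
\begin{enumerate}
\item The action can be chosen to commute with all permutations of the marked points, or to leave one given evaluation map invariant.
\item Let \(k_1,k_2\geq1\), and choose such actions on \(\Mbar_{0,k_1+1}(A_1)\) and \(\Mbar_{0,k_2+1}(A_2)\) that leave the last evaluation maps invariant. Then the action on \(\Mbar_{0,k_1+k_2}(A_1+A_2)\) can be chosen such that the gluing map
\[
 \Mbar_{0,k_1+1}(A_1)\times_N\Mbar_{0,k_2+1}(A_2)\to\Mbar_{0,k_1+k_2}(A_1+A_2)
\]
is equivariant.
\item If \(N\) is a point, the actions can be chosen for all \(k\) at once such that all permutations and all gluing maps are equivariant.
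\end{enumerate}
\end{thm}

One would like to remove the hypothesis on the target.
This is impossible, even for Fano surfaces:

\begin{thm}\label{thm:cubic}
There are a smooth cubic surface \(N\) and a class \(A\) such that \(\underline{\overline{\mathcal{M}}_{0,0}(A)}\) has no continuous torus action.
\end{thm}

One would also like the action to be holomorphic.
A holomorphic torus action amounts to a holomorphic splitting and hence yields a holomorphic projection onto the reduced space.
The last main result rules this out.

\begin{thm}\label{thm:projected}
Let \(N\) be convex.
If \(r\geq3\), no connected component of \(\Mbar_{0,k}(A)\) is projected.
In particular, none has a holomorphic torus action.

For \(N=\PP^n\) and degree \(d\), the moduli space is holomorphically split if \(r\leq2\) and \((n,k,d)\neq(2,1,1),(3,0,1)\), and it is not projected in all other cases.
The moduli space \(\Mbar_{0,k}\) of stable supercurves is split for \(k\leq4\) and not projected for \(k\geq5\).
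\end{thm}

For a general convex target the proof also decides splitness whenever \(r\leq2\), with one exception.
We leave open the components with \(k=0\) and \(c_1(A)=4\) that contain reducible curves, unless \(N\) is a projective space.

Non-projectedness of supermoduli spaces was first proved by Donagi and Witten~\cite{DW15}.
For smooth unpunctured curves it is now known in every genus \(g\geq3\), see~\cite{CDN26}.
The closest earlier results concern unpunctured compactifications.
Felder, Kazhdan and Polishchuk~\cite{FKP24} treated the even component in genus two, and Corrêa and Noja~\cite{CN26} settled all genera \(g\geq2\).
We know of no earlier result of this kind in genus zero with Neveu--Schwarz punctures, where the moduli space of smooth curves is split.
Our charts adapt the rigidification of Fulton and Pandharipande~\cite{FP97}.
The use of Euler vector fields to prove Batchelor's theorem~\cite{Bat79} goes back to Koszul~\cite{Kos94}.
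From~\cite{DW15} we take the idea of computing the obstruction on a universal curve, and from~\cite{CN26} that of detecting it on a boundary stratum.

The article is organized as follows.
Section~\ref{sec:moduli} constructs charts across the boundary and shows that they induce the Gromov topology.
Section~\ref{sec:action} proves Theorems~\ref{thm:existence} and~\ref{thm:cubic}.
Section~\ref{sec:projections} proves Theorem~\ref{thm:projected}.

\section{The compactified moduli space}\label{sec:moduli}

In this section we describe the moduli space near a nodal map.
Section~\ref{ssec:nodes} recalls the case of curves, Section~\ref{ssec:charts} treats maps, and Section~\ref{ssec:gromov} compares the topologies.

We work in the analytic category.
For a complex superspace \(\cX\) we write \(\cJ\) for the ideal generated by the odd functions, \(X\) for the reduced space defined by \(\cJ\), and \(F=\cJ/\cJ^2\).
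Coordinates of \(B\)-points lie in \(\cO_B\otimes\C\).
As \(N\) is Kähler, super \(J\)-holomorphic curves are the holomorphic maps to \(N\), see~\cite{KSY19}.

\subsection{Nodal supercurves}\label{ssec:nodes}

Let \((z,\theta)\) and \((-1/z,\theta/z)\) be the superconformal charts of \(\PP^{1|1}\), and let \(S=\cO(1)\), so that \(S^2=T\PP^1\).
We need the following facts on the group \(G\) of superconformal automorphisms, compare~\cite[Section~3]{KSY23a}.
Every element factors uniquely into an element of \(\SL\) and a supersymmetry.
Supersymmetries are parametrized by odd sections \(\sigma\) of \(S\) and send \(z\) to \(z+\theta\sigma(z)\).
The Lie superalgebra of \(G\) is \(H^0(S^2)\oplus H^0(S)\), and the bracket of odd elements is a non-zero multiple of their product.
The element \(-1\in\SL\) is the reflection \(\theta\mapsto-\theta\).
For a point \(p=(z_p,\theta_p)\) and an invertible even \(\eps\), the group \(G\) contains
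\[
 \tau_p(z,\theta)=(z-z_p-\theta\theta_p,\ \theta-\theta_p),\qquad
 \iota_\eps(z,\theta)=(-\eps^2/z,\ \eps\theta/z).
\]
Two points with distinct reductions can be moved to \(0\) and \(\infty\).
The \(\iota_\eps\) are exactly the elements that exchange \(0\) and \(\infty\).

We use the following results of Deligne and of Felder, Kazhdan and Polishchuk~\cite{FKP20}.
For \(m\geq3\), stable supercurves of genus zero with \(m\) Neveu--Schwarz punctures form a smooth proper Deligne--Mumford superstack \(\Mbar_{0,m}\).
The miniversal deformation of a node has a single even parameter \(\eps\) and is given by
\begin{equation}\label{eq:node}
 zw=-\eps^2,\qquad z\vartheta=\eps\theta,\qquad w\theta=-\eps\vartheta,\qquad \theta\vartheta=0 .
\end{equation}
The deformation space of a stable supercurve is smooth over the product of the deformation spaces of its nodes.
The divisor \(\eps=0\) parametrizes the curves glued from two curves along punctures.

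Let \(T\) be a stable marked tree with set of edges \(E\).
Take one copy of \(\PP^{1|1}\) for each vertex.
Let \(Z^T\) be the space of positions of the marked points \(z_i\) and the nodal points \(z_{\alpha\beta}\), all with finite reduction and with distinct reductions on each copy.
For an edge \(e=(\alpha,\beta)\) use the coordinates \((z,\theta)=\tau_{z_{\beta\alpha}}\) on the copy \(\beta\) and \((w,\vartheta)=\tau_{z_{\alpha\beta}}\) on the copy \(\alpha\).
Replace small discs around the two points by~\eqref{eq:node} with parameter \(\eps_e\).
We call this \emph{plumbing}.
If \(\eps_e\) is invertible, it identifies the two copies by \(\tau_{z_{\alpha\beta}}^{-1}\iota_{\eps_e}\tau_{z_{\beta\alpha}}\).

Plumbing maps a neighbourhood of \(Z^T\times0\) in \(Z^T\times\C^E\) to \(\Mbar_{0,m}\).
This map is a submersion, because \(Z^T\) submerses onto the stratum and the \(\eps_e\) are coordinates normal to it.

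\subsection{Charts}\label{ssec:charts}

Embed \(N\subset\PP^n\) with \(n\geq2\), and let \(u\) be a classical stable map of degree \(d\) with tree \(T\).
Choose homogeneous coordinates \(Y_0,\dots,Y_n\) whose hyperplanes cut \(u\) transversally in \(d(n+1)\) distinct non-special points.
Marking these points gives a stable tree \(\widetilde T\).
Fix one further non-special point \(o\).

\begin{lemma}\label{lem:rigid}
There is a family of maps on the plumbed curves, parametrized by an open subset \(P\subset Z^{\widetilde T}\times\C^E\times(\C^*)^n\), that defines a submersion onto a neighbourhood of \(u\) in the moduli space of stable supermaps to \(\PP^n\).
Its parameters are the special points, the zeros of the \(Y_j\), the \(\eps_e\), and the values of \(Y_j/Y_0\) at \(o\).
The maps to \(N\) form a closed subspace.
\end{lemma}

\begin{proof}
Near a simple zero of its reduction, an even function \(a(z)+\theta b(z)\) is a unit times \(z-z_p-\theta\theta_p\) for a unique point \(p\).
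This point is given by \(a(z_p)=0\) and \(\theta_p=-b(z_p)/a'(z_p)\).
Hence a deformation of \(u\) determines a deformation of the \(\widetilde T\)-marked curve.

Conversely, such a deformation carries divisors \(W_0,\dots,W_n\) defined by the additional points.
The structure sheaf of the central fibre \(\Sigma\) is \(\cO_C\oplus\Pi\bigoplus_\alpha S_\alpha^\vee\), where \(C\) is the reduced curve and \(S_\alpha\) is the spinor bundle of the component \(\alpha\).
Thus \(H^0(\cO_\Sigma)=\C\) and \(H^1(\cO_\Sigma)=0\).
The line bundle \(\cO(W_j-W_0)\) is trivial on \(\Sigma\).
By cohomology and base change it is trivial on the family, and a trivialization is determined by its value at \(o\).
These trivializations are the functions \(Y_j/Y_0\), and the first claim follows.

If \(N\) is cut out by equations of degree \(l\), then the maps to \(N\) are the zero locus of the induced sections of the direct image of \(\Phi^*\cO(l)\).
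This direct image is locally free because \(H^1\) vanishes on the fibres.
\end{proof}

\begin{prop}\label{prop:smooth}
Let \(N\) be convex.
\begin{enumerate}
\item \(\Mbar_{0,k}(A)\) is a compact complex superorbifold of odd dimension \(r\). Around every point there is a coordinate system that contains all the \(\eps_e\) and, if \(k\geq1\), the pullbacks of coordinates of \(N\) along one given evaluation map.
\item Each gluing map is locally an isomorphism onto a divisor \(\eps_e=0\).
\item At a stable map with components \(\phi_\alpha\) one has \(F=\bigoplus_\alpha F_\alpha\), with exact sequences
\begin{equation}\label{eq:susy}
 0\to H^0(S)\to\bigoplus_{p}S_p\oplus H^0(S^\vee\otimes\phi_\alpha^*TN)\to F_\alpha^\vee\to0 ,
\end{equation}
where \(p\) runs through the special points of \(\alpha\). The reflection of the component \(\alpha\) acts by \(-1\) on \(F_\alpha\) and on \(d\eps_e\) for the adjacent edges \(e\). It acts trivially on the other \(F_\beta\), on the other \(d\eps_e\) and on the tangent space of the reduced stratum.
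\end{enumerate}
\end{prop}

\begin{proof}
By convexity every \(\phi_\alpha^*TN\) is globally generated, so \(H^1(\phi_\alpha^*TN(-1))=0\).
Induction along the tree gives \(H^1(C,\phi^*TN(-p))=0\) for every smooth point \(p\), see~\cite{FP97}.

Consider a deformation of \(u\) over an Artinian base and a small extension of that base.
The \(\widetilde T\)-marked curve lifts with arbitrarily prescribed lifts of the \(\eps_e\).
The obstruction to lifting the map with a prescribed value at \(p\) takes values in
\[
 H^1(C,\phi^*TN(-p))\oplus\Pi\bigoplus_\alpha H^1(S^\vee\otimes\phi_\alpha^*TN)=0 .
\]
Hence the deformation space is smooth, and the \(\eps_e\) and the evaluation at \(p\) have independent differentials.
A classical stable map of genus zero has a unique spin structure.
The underlying topological space is therefore the compact classical moduli space.

A map from a glued curve is a pair of maps that agree at the node, which proves~(ii).
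Consequently, the odd tangent space is the direct sum of those of the vertices.
These are the odd deformations of points and maps modulo the odd part of \(G\), which is the sequence~\eqref{eq:susy} of~\cite{KSY23a}.
Its first map sends \(s\) to its values at the special points and, up to sign, to \(s\cdot d\phi_\alpha\).
If \(\alpha\) has class \(A_\alpha\) and \(k_\alpha\) special points, \(F_\alpha\) has rank \(c_1(A_\alpha)+k_\alpha-2\), and these numbers add up to \(r\).
The action of the reflections is read off from~\eqref{eq:node} and~\eqref{eq:susy}.
\end{proof}

We also need the charts in which an additional marked point \((z,\theta)\) moves along a component.
Let \(\cU\) be a chart of \(\Mbar_{0,k}(A)\), with its domain curves in plumbed form.
Away from the special points, \(\cU\times\PP^{1|1}\) is a chart of \(\Mbar_{0,k+1}(A)\).

\begin{lemma}\label{lem:collision}
Let \(N\) be convex and let \(p\) be a special point. Put
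\begin{equation}\label{eq:collision}
 z-z_p-\theta\theta_p=\eps^2,\qquad \theta-\theta_p=\eps\eta .
\end{equation}
If \(p\) is a marked point, then \(\eps\), \(\eta\) and the coordinates of \(\cU\) form a chart around the map in which the two points have collided.
If \(p\) is a node with parameter \(\eps_0\), the same holds after the coordinate \(\eps_0\) is replaced by \(\eps'\), where \(\eps_0=\eps\eps'\).
The functions \(\eps\) and \(\eps'\) are the parameters of the nodes of the new constant component, and \(\eps\) belongs to the node joining it to the given component.
\end{lemma}

\begin{proof}
Plumb in a copy of \(\PP^{1|1}\) with coordinates \((z',\theta')\) such that \(\tau_p(z,\theta)=(\eps^2z',\eps\theta')\).
On this copy place \(p\) at \(0\) and the new point at \((1,\eta)\).
If \(p\) is a node, plumb it with parameter \(\eps'\); by~\eqref{eq:node} the old parameter is then \(\eps\eps'\).
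Pull the map back along the contraction of the new copy.
Where the new node parameters vanish, this family is a chart of the glued stratum, since \(\eta\) is a coordinate on \(\Mbar_{0,3}=\C^{0|1}/\mathbb{Z}_2\).
By Proposition~\ref{prop:smooth} it is a chart of the moduli space.
\end{proof}

\subsection{The Gromov topology}\label{ssec:gromov}

In this subsection \(N\) need not be convex.
A \(B\)-point of \(\Mbar_{0,k}(A)\) has \emph{constant tree type} if the parameters \(\eps_e\) of all nodes of its reduction vanish on it.
The isomorphism classes of these points are the elements of \(\Mpt(B)\).
Points with a non-zero nilpotent \(\eps_e\) are excluded.

The Gromov topology of~\cite{KSY20} is modelled on~\cite[Chapter~5]{MS12} and is defined through convergent sequences.
We spell it out to fix conventions.
A sequence \(u^\nu\) with trees \(T^\nu\) converges to \(u\) with tree \(T\) if the reductions Gromov converge and, for large \(\nu\), there are contractions \(f^\nu\colon T\to T^\nu\) of marked trees and \(g_\alpha^\nu\in G(B)\) with the following properties.
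\begin{itemize}
\item \(\Phi^\nu_{f^\nu(\alpha)}\circ g^\nu_\alpha\) tends to \(\Phi_\alpha\) away from the nodes.
\item If the edge \((\alpha,\beta)\) is contracted, then \(g^\nu_{\alpha\beta}=(g^\nu_\alpha)^{-1}g^\nu_\beta\) tends to the constant map \(z_{\alpha\beta}\) away from \(z_{\beta\alpha}\).
\item The marked points and the remaining nodal points, pulled back by the \(g^\nu_\alpha\), tend to those of \(u\).
\end{itemize}
Convergence of maps over \(B\) means locally uniform convergence of all coefficient functions.

\begin{prop}\label{prop:gromov}
The Gromov topology on \(\Mpt(B)\) is the topology induced from the \(B\)-points of \(\Mbar_{0,k}(A)\).
\end{prop}

\begin{proof}
The induced topology is first countable, so it suffices to compare convergent sequences.
By Lemma~\ref{lem:rigid}, \(u^\nu\to u\) in the induced topology if and only if there are lifts to \(P(B)\) that converge to a lift of \(u\).

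Suppose such lifts are given.
Each \(\eps_e^\nu\) is zero or invertible and tends to zero.
Let \(f^\nu\) contract the edges with invertible \(\eps^\nu_e\), and let \(g^\nu_\alpha\) be the identifications given by plumbing.
The three conditions follow from the formula for \(\iota_\eps\) and the continuity of the family over \(P\).
The reductions converge by the classical theory, see~\cite[Section~8]{RRS}.

Conversely, let \(u^\nu\) Gromov converge to \(u\).
We may assume that no special point and no zero of a \(Y_j\) reduces to \(\infty\).
For a contracted edge put \(z^\nu_{\alpha\beta}=g^\nu_{\alpha\beta}(\infty)\) and \(z^\nu_{\beta\alpha}=g^\nu_{\beta\alpha}(\infty)\).
These points converge to \(z_{\alpha\beta}\) and \(z_{\beta\alpha}\).
The automorphism \(\tau_{z^\nu_{\alpha\beta}}g^\nu_{\alpha\beta}\tau_{z^\nu_{\beta\alpha}}^{-1}\) exchanges \(0\) and \(\infty\), so it equals some \(\iota_{\eps^\nu_e}\).
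It tends to the constant map \(0\), and its coefficient of \(\theta\) shows \(\eps^\nu_e\to0\).
For the other edges put \(\eps^\nu_e=0\).
The domain of \(u^\nu\) is then the plumbed curve with these parameters.

By the formula for \(p\) in the proof of Lemma~\ref{lem:rigid}, each zero of \(Y_j\) on \(u\) is a limit of zeros on \(u^\nu\).
There are no further zeros because the degree is \(d\).
The values at \(o\) converge as well.
Thus we have convergent lifts to \(P(B)\).
\end{proof}

\section{Torus action on the compactified moduli space}\label{sec:action}

In Section~\ref{ssec:euler} we encode torus actions by vector fields, which can be patched by partitions of unity.
Section~\ref{ssec:action} applies this to convex targets, and Section~\ref{ssec:cubic} contains the counterexample.

\subsection{Euler vector fields}\label{ssec:euler}

Let \(\cX\) be a complex superorbifold.
Let \(\mathcal{A}\) be its sheaf of smooth complex valued functions and \(\mathcal{I}\subset\mathcal{A}\) the ideal generated by the odd ones.
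An \emph{Euler field} is a smooth, real, even vector field \(V\) such that \(V\mathcal{A}\subset\mathcal{I}\) and \(V\) induces the identity on \(\mathcal{I}/\mathcal{I}^2\).
A chart with odd coordinates \(\xi^a\) has the standard Euler field \(\sum_a(\xi^a\partial_{\xi^a}+\bar\xi^a\partial_{\bar\xi^a})\).

\begin{lemma}\label{lem:euler}
Smooth torus actions correspond bijectively to Euler fields.
A holomorphic map is equivariant if and only if it relates the Euler fields.
\end{lemma}

\begin{proof}
An Euler field acts on \(\mathcal{I}^j/\mathcal{I}^{j+1}\) as multiplication by \(j\).
It is therefore annihilated by a polynomial with the simple roots \(0,1,2,\dots\), and its eigenspaces \(\mathcal{A}^j\) map isomorphically to \(\mathcal{I}^j/\mathcal{I}^{j+1}\).
Since \(V\) is a real derivation, this identifies \(\mathcal{A}\) with the smooth sections of \(\Lambda(F\oplus\bar F)\), compatibly with products and conjugation.
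Let \(t\) act on \(\Lambda^iF\otimes\Lambda^j\bar F\) by \(t^i\bar t^j\).
The construction commutes with changes of charts and so defines a torus action.

Conversely, the generator of \(\R_{>0}\) in a torus action is an Euler field.
The action commutes with it and hence preserves \(\mathcal{A}^0\) and \(\mathcal{A}^1\).
It is thus the action just constructed.

If a holomorphic map relates two Euler fields, its pullback preserves the gradings.
In degree one it maps \(F\) to \(F\) and \(\bar F\) to \(\bar F\), so it is equivariant.
The converse follows by differentiation.
\end{proof}

\begin{lemma}\label{lem:patch}
Consider conditions on an Euler field of the following three kinds: it is tangent to a given closed complex suborbifold or to the branches of a normal crossing divisor; it has a given restriction to such a subspace; it annihilates the functions pulled back along a given map.
If a collection of such conditions can be met near every point, then it can be met globally.
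\end{lemma}

\begin{proof}
The conditions are preserved by combinations \(\sum\rho_iV_i\) with real even functions \(\rho_i\) such that \(\sum\rho_i=1\).
So is the property of being an Euler field.
Average each local solution over the finite group of its chart, and patch the results by a partition of unity.
\end{proof}

\subsection{Torus action for convex targets}\label{ssec:action}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
In the coordinates of Proposition~\ref{prop:smooth}, the standard Euler field is tangent to all divisors \(\eps_e=0\) and annihilates the functions pulled back along the chosen evaluation map.
Lemma~\ref{lem:patch} gives a global Euler field with these properties.
By Lemma~\ref{lem:euler} it defines a smooth torus action that preserves all strata and the evaluation map.
Averaging the field over the symmetric group gives the other choice in~(i).

The induced action on \(B\)-points is natural and continuous.
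It preserves the points of constant tree type, because these are the \(B\)-points of the strata.
By Proposition~\ref{prop:gromov} it is continuous on \(\Mpt\).
In the splitting of Lemma~\ref{lem:euler} the action rescales the odd coordinates.
The groups of the charts are finite, so a \(B\)-point is fixed exactly if its odd coordinates vanish.

For~(ii), the sum of the two Euler fields is tangent to the fibre product and to its strata.
A stable map has at most one node that separates the markings and the class in the given way.
Indeed, two such nodes would lie on the path between a marking of the first set and one of the second, and would enclose an unstable part of class zero without markings.
Hence the gluing map is an embedding onto a smooth divisor, locally \(\eps_e=0\).
In a chart, extend the field from this divisor with coefficients independent of \(\eps_e\), and such that it annihilates \(\eps_e\).
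The extension is an Euler field tangent to all boundary divisors.
Now apply Lemma~\ref{lem:patch}.

For~(iii) we use induction on \(k\), beginning with the standard field on \(\C^{0|1}\) for \(k=3\).
Take a chart with node parameters \(\eps_e\), \(e\in E\).
For \(\emptyset\neq I\subset E\), the locus where \(\eps_e=0\) for all \(e\in I\) is locally a product of smaller moduli spaces.
It carries the sum \(V_I\) of their Euler fields.
By induction, \(V_I\) is tangent to the smaller loci and restricts to \(V_{I'}\) for \(I'\supset I\).
Extend \(V_I\) constantly in the \(\eps_e\), \(e\in I\), to a field \(\widetilde V_I\) on the chart and put
\[
 V=\sum_{I\neq\emptyset}(-1)^{|I|+1}\widetilde V_I .
\]
The coefficients add up to one, so \(V\) is an Euler field, and it is tangent to the boundary.
On \(\eps_e=0\) the terms \(I\) and \(I\cup\{e\}\) cancel for non-empty \(I\not\ni e\), which leaves \(V_{\{e\}}\).
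Lemma~\ref{lem:patch} gives a global field with these boundary values.
They are invariant under permutations by induction, so averaging over the symmetric group completes the step.
\end{proof}

The actions on the strata cannot be taken from~\cite{KSY23a}:

\begin{ex}\label{ex:old}
Let \(N\) be a point and \(k=4\).
Place the marked points at \(0\), \(\infty\), \((1,\xi)\) and \((x,\zeta)\).
The action of~\cite[Section~4.2]{KSY23a} is \((x,\xi,\zeta)\mapsto(x,t\xi,t\zeta)\).
Near \(x=1\) the chart~\eqref{eq:collision} reads \(x-1-\zeta\xi=\eps^2\) and \(\zeta-\xi=\eps\eta\), so that \(\zeta\xi=\eps\eta\xi\).
In this chart the action is
\[
 (\eps,\xi,\eta)\mapsto\left(\eps+\tfrac12(1-t^2)\eta\xi,\ t\xi,\ t\eta\right).
\]
Let \(\lambda_1,\lambda_2\) be the coordinates of \(\R^{0|2}\).
The points \((1/\nu,\lambda_1,\lambda_2)\) Gromov converge to a nodal curve.
For \(t^2\neq1\) their images converge in \(\Mbar_{0,4}\) to a point with non-zero nilpotent \(\eps\).
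By Proposition~\ref{prop:gromov} the images have no Gromov limit.
Hence this action has no continuous extension.
\end{ex}

\begin{rem}
If \(A\neq0\), no action as in Theorem~\ref{thm:existence} leaves two evaluation maps invariant.
To see this, let the two points collide at a point \(p\) with \(d\phi(p)\neq0\).
Choose a local function \(h\) on \(N\) with \(d(h\circ\phi)(p)\neq0\).
By~\eqref{eq:collision} the two values of \(h\) differ by \(\eps\eta\chi+\eps^2g\), where \(g\) is holomorphic and \(\chi=(\partial_\theta+\theta\partial_z)(h\circ\Phi)(p)\).
The class of \(\chi\) in \(F\) is non-zero, since \(\partial_{\theta_p}\chi\) reduces to \(\partial_z(h\circ\phi)(p)\).
An Euler field tangent to \(\eps=0\) sends this difference to \(2\eps\eta\chi\neq0\) modulo \(\mathcal{I}^3+(\eps,\bar\eps)^2\).
Simultaneous equivariance of all gluing maps, as in~(iii), would require all evaluation maps to be invariant, and so is impossible in this case.
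\end{rem}

\subsection{A target without torus action}\label{ssec:cubic}

\begin{proof}[Proof of Theorem~\ref{thm:cubic}]
Take a smooth plane conic \(Q\) and three tangent lines \(\ell_1,\ell_2,\ell_3\).
Blow up the three points \(\ell_i\cap\ell_j\) and three general points of \(Q\).
No three of the six points are collinear and they do not lie on a conic, so the result \(N\) is a smooth cubic surface.
The strict transforms satisfy \(Q^2=1\) and \(\ell_i^2=-1\).
The linear system \(|Q|\) contracts six lines disjoint from \(Q\).
It identifies a neighbourhood of \(Q\) with a neighbourhood of the line \(y=0\) in \(\PP^2\), with affine coordinates \((x,y)\).
Near its point of tangency \(\ell_i\) is a graph \(y=h_i(x)\), where \(h_i\) vanishes to order exactly two at \(c_i\in\C\), and the \(c_i\) are distinct.

Let \(A=[Q]+[\ell_1]+[\ell_2]+[\ell_3]\).
Let \(u\) be the stable map with four components that map isomorphically onto these curves and are joined at the points of tangency.
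We determine its deformations of constant tree type.

A line bundle of degree \(-1\) on \(\PP^{1|1}\) has no sections, so the deformed tails still map into the \(\ell_i\).
Up to reparametrization, each tail is determined by the image of its node and one free odd parameter.
On the central component, moving the zero and the pole of \(x\) to \(0\) and \(\infty\) and rescaling gives
\[
 x=z,\qquad y=a+bz+\theta\psi ,
\]
uniquely up to reflection.
The nodes \((z_i,\theta_i)\) are subject to \(a+bz_i+\theta_i\psi=h_i(z_i)\).
Put \(w_1=z_2-z_3\), \(w_2=z_3-z_1\) and \(w_3=z_1-z_2\).
Eliminating \(a\) and \(b\) leaves the single equation
\[
 \sum_iw_ih_i(z_i)=\eta\psi,\qquad \eta=\sum_iw_i\theta_i .
\]
The left hand side has a non-degenerate critical point with value zero at \((c_1,c_2,c_3)\).
By the holomorphic Morse lemma the stratum near \(u\) is the hypersurface
\begin{equation}\label{eq:cone}
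 x_1x_2+x_3^2=\eta\psi
\end{equation}
in \(\C^{3|7}\), divided by the four reflections.
The reflections fix \(x_1,x_2,x_3\) and \(\eta\psi\).

For large \(\nu\) consider the \(\R^{0|2}\)-points \(u^\nu\) with
\[
 x_1=\nu^{-2},\quad x_2=\lambda_1\lambda_2,\quad x_3=0,\quad \eta=\lambda_1/\nu,\quad \psi=\lambda_2/\nu ,
\]
and all other odd coordinates zero.
They converge to a point \(u^\infty\) of the reduced space, with \(x_2=\lambda_1\lambda_2\).

Suppose that a continuous torus action exists, and let \(t=2\).
By naturality, \(t\cdot u^\nu\) has the same reduction as \(u^\nu\), and hence the same tree type.
Its restriction along any linear map \(\R^{0|1}\to\R^{0|2}\) is \(t\) times that of \(u^\nu\), up to a product of reflections.
As \(\R^2\) is not a finite union of proper subspaces, one product of reflections works for all these maps.
Therefore \(\eta\psi=4\nu^{-2}\lambda_1\lambda_2\) on \(t\cdot u^\nu\).
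The coordinates \(x_2\), \(x_3\) and \(x_1-\nu^{-2}\) of this point are multiples of \(\lambda_1\lambda_2\), so~\eqref{eq:cone} forces \(x_2=4\lambda_1\lambda_2\).
By Proposition~\ref{prop:gromov}, \(t\cdot u^\nu\) does not converge to \(t\cdot u^\infty=u^\infty\).
This contradicts continuity.
\end{proof}

\section{Non-projectedness of the moduli space}\label{sec:projections}

From now on \(N\) is convex.
Section~\ref{ssec:first} shows that projections pass to the factors of boundary strata.
Section~\ref{ssec:noboundary} treats components without boundary and Section~\ref{ssec:two} components of odd dimension two with boundary.
Section~\ref{ssec:general} reduces the general case to these.

\subsection{First order projections}\label{ssec:first}

\begin{defn}
A \emph{first order projection} of a complex superorbifold \(\cX\) is a homomorphism of sheaves of algebras \(\pi^\#\colon\cO_X\to(\cO_\cX/\cJ^3)_{\mathrm{even}}\) that is a section of the reduction map.
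We encode it by \(\delta f=f-\pi^\#(f|_X)\).
Thus \(\delta\) is a derivation from even functions to \(\Lambda^2F\) that restricts to the natural map on \(\cJ^2\).
\end{defn}

Every projection induces a first order projection.
Locally, first order projections form a torsor under \(TX\otimes\Lambda^2F\), so the obstruction to their existence is a class in \(H^1(X,TX\otimes\Lambda^2F)\), see~\cite{Gre82,DW15}.
In odd dimension at most two a first order projection is a splitting.
In odd dimension at most one it always exists.

\begin{lemma}\label{lem:restrict}
Let \(\cX\) be a connected component of \(\Mbar_{0,k}(A)\) with a first order projection \(\delta\).
Cut a stable map in \(\cX\) at a node, and let \(\cX_L\), \(\cX_R\) be the connected components of the moduli spaces that contain the two parts.
Then every point \(u_L\) of \(\cX_L\) is part of a glued map in \(\cX\), and \(\cX_L\) has a first order projection \(\delta_L\).
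If \(e\) is a node of \(u_L\) and \(\delta\eps_e\) vanishes at all maps in \(\cX\) glued from \(u_L\) and a point of \(\cX_R\), then \(\delta_L\eps_e\) vanishes at \(u_L\).
\end{lemma}

\begin{proof}
Let \(\cY\) be the connected component of \(\cX_L\times_NX_R\) that contains the given map.
Note that the second factor is reduced.
The evaluation map \(X_R\to N\) is a proper submersion.
Hence \(q\colon\cY\to\cX_L\) is a proper submersion of relative odd dimension zero, and it is surjective.

The simultaneous reflection \(\rho\) of all components of the right part is an automorphism of every object of \(\cY\).
By Proposition~\ref{prop:smooth}, \(\cY\) is locally the fixed locus of \(\rho\) in a chart of \(\cX\).
Its ideal, and likewise the ideal of \(Y\) in \(X\), is generated by anti-invariant functions.
Since \(\pi^\#\) commutes with \(\rho\), it maps the second ideal into the first.
So \(\delta\) restricts to a first order projection of \(\cY\).

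Let \(f\) be an even function on a small chart of \(\cX_L\).
Then \(\delta(q^\#f)\) is a holomorphic section of the pullback of \(\Lambda^2F\) from \(X_L\).
It is therefore constant on each connected component of each fibre of \(q\).
Define \(\delta_Lf\) as the mean of these finitely many values.
This is a first order projection with the stated property.
\end{proof}

By repeated cutting, a first order projection passes to the moduli space of any subtree.

Next let \(u'\) be a stable map with \(k\) marked points and \(\cU\) a chart around it.
Moving an additional marked point along a component of \(u'\) defines a complete curve \(Z\) in \(\Mbar_{0,k+1}(A)\).
By Lemma~\ref{lem:collision}, functions on \(\cU\) are holomorphic near \(Z\), and the fibre \(F_{u'}\) is a constant subbundle of \(F|_Z\).

\begin{lemma}\label{lem:moving}
Let \(\delta\) be a first order projection near \(Z\) and \(f\) an even function on \(\cU\).
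Then \(\delta f|_Z\) takes values in \(\Lambda^2F_{u'}\).
\end{lemma}

\begin{proof}
Away from the special points we have \(\delta f|_Z=\theta g(z)+h(z)\).
Here \(h\) takes values in \(\Lambda^2F_{u'}\), and \(g\) is a holomorphic section of \(S^\vee\otimes F_{u'}\).
Near a special point \(p\) we have \(\theta=\theta_p+\eps\eta\) and \(z-z_p=\eps^2\) along \(Z\).
The coefficient of \(\eta\) in \(\delta f\) is \(\eps g\), and it is bounded.
Thus \(g=O(|z-z_p|^{-1/2})\), and the singularity is removable.
As \(H^0(\PP^1,S^\vee)=0\), we get \(g=0\).
\end{proof}

\subsection{Components without boundary}\label{ssec:noboundary}

\begin{prop}\label{prop:noboundary}
Let \(A\neq0\), and let \(\cX_0\) be a connected component of \(\Mbar_{0,0}(A)\) in which all domains are irreducible.
Let \(\cX_1\subset\Mbar_{0,1}(A)\) be its universal curve.
\begin{enumerate}
\item If \(c_1(A)\geq3\), then \(\cX_1\) has no first order projection.
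\item If \(c_1(A)\geq4\), then \(\cX_0\) has no first order projection.
\end{enumerate}
\end{prop}

\begin{proof}
The parametrized maps form a principal \(G\)-bundle over \(\cX_0\).
Trivialize it over charts \(\cU_i\), with transition functions \(g_{ij}\).
Write \(c\colon X_1\to X_0\) for the reduced universal curve, and let \(F\) denote the conormal bundle of \(X_0\) in \(\cX_0\).
Modulo \(\cJ^2\), the supersymmetry parts \(\sigma_{ij}\) of the \(g_{ij}\) form a cocycle.
Up to sign, its class \(\kappa\in H^1(X_0,F\otimes c_*S)\) is the extension class of~\eqref{eq:susy}:
\begin{equation}\label{eq:susy0}
 0\to c_*S\to c_*(S^\vee\otimes\phi^*TN)\to F^\vee\to0 .
\end{equation}

\emph{Step 1: a first order projection of \(\cX_1\) forces \(\kappa=0\).}
On \(\cU_i\times\PP^{1|1}\) write \(\delta z=\theta s_i(z)\) modulo \(\Lambda^2F\).
Then \(s_i\) is a section of \(F\otimes H^0(S^2\otimes S^\vee)=F\otimes H^0(S)\).
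A change of trivialization replaces \(z\) by \(l(z+\theta\sigma_{ij}(z))\), where \(l\) is a Möbius transformation whose coefficients are even functions on the base.
By Lemma~\ref{lem:moving}, applying \(\delta\) to these coefficients produces no term containing \(\theta\).
Hence \(s_j=s_i+\sigma_{ij}\), where \(l\) identifies the two trivializations of \(c_*S\).
So \(\kappa=0\).

\emph{Step 2: a first order projection of \(\cX_0\) forces \(\kappa^2=0\) in \(H^2(X_0,\Lambda^2F\otimes c_*S^2)\).}
Here the square uses the exterior product on \(F\) and the product of sections of \(S\).
The reductions \(l_{ij}\) of the \(g_{ij}\) form an \(\SL\)-valued cocycle, and so do the \(\pi^\#l_{ij}\).
Modulo \(\cJ^3\) write
\[
 g_{ij}=\pi^\#l_{ij}\cdot\exp(\sigma_{ij}+\mu_{ij}),\qquad \mu_{ij}\in\Lambda^2F\otimes H^0(S^2).
\]
The quadratic part of the cocycle condition for \(g\) says that the coboundary of \(\mu\) is \(\pm\frac12[\sigma_{ij},\sigma_{jk}]\).
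This cocycle represents a non-zero multiple of \(\kappa^2\).

\emph{Step 3: restriction to the curves through a point.}
Fix \(y\in N\) and let \(K=\ev^{-1}(y)\subset X_1\).
This is a compact complex orbifold of dimension \(c_1(A)-2\).
Pull the universal curve back to \(K\).
It acquires a section \(p\), with cotangent line \(L=S_p^{-2}\).
The bundle \(S(-p)\) has degree zero on the fibres, and restriction to \(p\) shows \(S(-p)=c^*S_p^{-1}\).
Tensoring~\eqref{eq:susy0} with \(S_p^{-1}\) therefore gives
\[
 0\to c_*S^2(-p)\xrightarrow{\ d\phi\ }c_*\phi^*TN(-p)\to TK\to0 .
\]
In particular, \(F\otimes S_p=\Omega^1_K\).

This is the Atiyah sequence of the principal bundle over \(K\) formed by the parametrized maps with \(\phi(0)=y\).
Its structure group is the stabilizer of \(0\) in \(\SL\).
Under the twist, the evaluation \(c_*S\to S_p\) becomes the map that sends a vector field vanishing at \(p\) to its derivative at \(p\).
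That is the differential of the character by which the stabilizer acts on \(T_0\PP^1\).
Hence evaluation at \(p\) sends \(\kappa\) to a non-zero multiple of the Atiyah class \(c_1(L)\in H^1(K,\Omega^1_K)\).
It sends \(\kappa^2\) to a non-zero multiple of \(c_1(L)^2\in H^2(K,\Omega^2_K)\).

\emph{Step 4: \(L\) is ample.}
Let \(d\) be the degree of \(A\) in \(\PP^n\).
Restricting to the fibres and to \(p\) shows \(\phi^*\cO(1)=\cO(dp)\otimes c^*L^d\).
Let \(W\) be the preimage of a hyperplane that does not contain \(y\).
It is finite and surjective over \(K\) and disjoint from \(p\), so \(\phi^*\cO(1)|_W=c^*L^d|_W\).

Suppose that \(\phi\) contracts a curve in \(W\).
Then \(X_0\) contains a complete non-constant family of curves through two distinct fixed points.
By Mori's bend and break~\cite[II.5]{Kol96}, \(X_0\) contains a reducible curve or a multiple cover.
A multiple cover degenerates to a map with reducible domain, so both are excluded.
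Hence \(\phi|_W\) is finite, and \(L\) is ample on the coarse space of \(K\).

It follows that \(c_1(L)\neq0\) if \(\dim K\geq1\), and that \(c_1(L)^2\neq0\) if \(\dim K\geq2\).
Together with Steps~1 to~3 this proves both claims.
\end{proof}

\subsection{Components of odd dimension two}\label{ssec:two}

\begin{prop}\label{prop:two}
Let \(\cX\) be either \(\Mbar_{0,4}(0)=N\times\Mbar_{0,4}\) or a connected component of \(\Mbar_{0,2}(A)\) with \(c_1(A)=2\).
Then \(\cX\) is split.
But for every first order projection there is a boundary point at which \(\delta\eps\neq0\), where \(\eps\) is the parameter of the node.
\end{prop}

\begin{proof}
In the first case fix a point of \(N\) and use the coordinates \((x,\xi,\zeta)\) of Example~\ref{ex:old}.
Write \(\delta x=f(x)\xi\zeta\).
The three collision charts, and the resulting values of \(\delta\eps\), are
\[
\begin{array}{lll}
 x=\eps^2, & \zeta=\eps\eta, & 2\delta\eps=f\,\xi\eta,\\[2pt]
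 x-1-\zeta\xi=\eps^2,\quad & \zeta-\xi=\eps\eta,\quad & 2\delta\eps=(f+1)\,\xi\eta,\\[2pt]
 -1/x=\eps^2, & \zeta/x=\eps\eta, & 2\delta\eps=(f/x)\,\xi\eta .
\end{array}
\]
These are holomorphic exactly if \(f=a+bx\).
The choice \(f=0\), with \(\delta\) vanishing on the functions on \(N\), gives a splitting.
At the three boundary points the coefficients are \(a\), \(a+b+1\) and \(b\), which cannot all vanish.

In the second case recall that every non-constant rational curve has \(c_1\geq2\), since \(\phi^*TN\) is globally generated and receives a non-zero map from \(S^2\).
So the corresponding component of \(\Mbar_{0,0}(A)\) has no boundary and odd dimension zero.
Over one of its charts \(U\), the space \(\cX\) has the chart \(U\times\PP^{1|1}\times\PP^{1|1}\) away from the diagonal.
Near the diagonal we have
\[
 z_1-z_2-\theta_1\theta_2=\eps^2,\qquad \theta_1-\theta_2=\eps\eta,\qquad \theta_1\theta_2=\eps\eta\theta_2 .
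\]
Fix a point of \(U\) and write \(\delta z_1=g\,\theta_1\theta_2\).
Then \(g\) is a section of \(S\boxtimes S^\vee\) away from the diagonal, and \(\eps g\) is bounded near it.
So \(g\) extends to \(\PP^1\times\PP^1\) and vanishes.
Likewise \(\delta z_2=0\).
The first equation now gives \(\delta\eps=-\frac12\eta\theta_2\neq0\).

Conversely, these formulas and \(\delta|_{\cO_U}=0\) define a first order projection.
It is globally defined because the changes of trivialization lie in \(\SL\).
\end{proof}

\begin{prop}\label{prop:conic}
The moduli space \(\Mbar_{0,0}(\PP^1,2)\) is split.
\end{prop}

\begin{proof}
A classical stable map of degree two is determined by its branch divisor.
Near the boundary, the reduced space \(X\) has the chart \((y,\eps)\) given by the maps \(y+z+w\) on \(zw=-\eps^2\).
Their branch points are \(y\pm2i\eps\).
Ordering the branch points thus defines an étale double cover \(\widetilde X\to X\), together with a map \(\widetilde X\to Y=\PP^1\times\PP^1\) that is étale and bijective on points.

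The direct image \(M\) of \(\Lambda^2F\) on \(Y\) is zero or a line bundle, and \(H^1(X,TX\otimes\Lambda^2F)\) injects into \(H^1(Y,TY\otimes M)\).
If \(M\) is a line bundle, then \(M=\cO(m,m)\) by symmetry.
On the diagonal, \(F\) is the sum of two copies of \(S^\vee\), one for each component.
Hence \(m=-1\).
The bundle \(TY\otimes M=\cO(1,-1)\oplus\cO(-1,1)\) has no cohomology, so the obstruction vanishes.
\end{proof}

\subsection{The general case}\label{ssec:general}

\begin{proof}[Proof of Theorem~\ref{thm:projected}]
Let \(\cX\) be a connected component with \(r\geq3\), and suppose that it has a first order projection \(\delta\).
Choose a stable map in \(\cX\) with the largest possible number of nodes.
By the first assertion of Lemma~\ref{lem:restrict}, the connected moduli space of each of its vertices has no boundary.
Hence every constant component has exactly three special points.
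Every non-constant component has at most one, since two special points could collide.
After forgetting that point it lies in a component \(\cX_0\) as in Proposition~\ref{prop:noboundary}.

If there is a non-constant component without special points, then \(\cX=\cX_0\) and \(c_1(A)=r+2\geq5\).
This contradicts Proposition~\ref{prop:noboundary}(ii).
If a non-constant component has one special point and \(c_1\geq3\), then Lemma~\ref{lem:restrict} contradicts Proposition~\ref{prop:noboundary}(i).

So every vertex is either constant with three special points, or has \(c_1=2\) and one special point.
These are exactly the vertices with a special point and odd dimension one.
The tree therefore has \(r\geq3\) vertices and contains a path with three vertices.
By Lemma~\ref{lem:restrict} we may replace \(\cX\) by the moduli space of this path, so that \(r=3\).

Let \(u\) be any point of \(\cX\) with three components.
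Each of them has odd dimension one.
Thus the middle component is constant and carries two nodes and one marked point.
We claim that \(\delta\eps'\) vanishes at \(u\), where \(\eps'\) is the parameter of either node.

Forget the marked point on the middle component and contract that component.
This gives a stable map \(u'\) with one node, with parameter \(\eps_0\).
By Lemma~\ref{lem:collision} we have \(\eps_0=\eps\eps'\), where \(\eps\) is the parameter of the other node of \(u\).
Let \(Z\) be the curve through \(u\) on which the forgotten point moves along the outer component adjacent to that other node.
On \(Z\) we have \(\eps'=0\), so \(\delta\eps_0=\eps\,\delta\eps'\).
By Lemma~\ref{lem:moving} and continuity, \(\delta\eps'(u)\) lies in \(\Lambda^2F_{u'}\).
The reflection of the middle component fixes \(F_{u'}\) and sends \(\eps'\) to \(-\eps'\).
It commutes with \(\delta\), and hence \(\delta\eps'(u)=0\), as claimed.

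Now cut off one outer component of \(u\).
The remaining part lies in a space \(\cX_L\) of odd dimension two.
According to whether the other outer component is constant or not, \(\cX_L\) is of the first or the second kind in Proposition~\ref{prop:two}.
Gluing a boundary point of \(\cX_L\) to any point of \(\cX_R\) gives a map with three components.
By the claim and Lemma~\ref{lem:restrict}, \(\delta_L\eps\) vanishes at every boundary point of \(\cX_L\).
This contradicts Proposition~\ref{prop:two}.
Hence \(\cX\) is not projected.

It remains to consider \(r\leq2\) for \(N=\PP^n\) and for a point.
For \(r\leq1\) the moduli space is split.
The equation \(r=2\) reads \(d(n+1)+k=4\).
The cases \(d=0\), \(k=4\) and \((n,k,d)=(1,2,1)\) are split by Proposition~\ref{prop:two}.
The case \((1,0,2)\) is split by Proposition~\ref{prop:conic}.
The cases \((2,1,1)\) and \((3,0,1)\) are not projected by Proposition~\ref{prop:noboundary}.
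\end{proof}

\end{document}
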